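\documentclass[prl,preprint,amsmath,amssymb]{revtex4}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Negatively curved geometries from unitary field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $d+1$ dimensional metric induced by the free flow equation is complete and negatively curved whenever the two-point function of the flowed scalar field has a K\"all\'en--Lehmann representation. Neither conformal symmetry nor a large $N$ limit is needed. In units of the length $R$ which normalizes the metric, every sectional curvature at every scale satisfies $-2/(d-2)\le R^2K<-2/d$. Both constants are optimal, and the lower one is attained only by the free massless propagator. The geometry determines the spectral measure up to normalization and a choice of mass unit, and it violates the null energy condition in every massive theory. For the O($N$) model at large $N$ we prove that the local AdS radius increases strictly from the ultra-violet (UV) to the infra-red (IR). At finite temperature we show that the free flow produces no horizon at any coupling, and we give a local flow which produces a smooth black brane whose Hawking temperature is that of the field theory.
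\end{abstract}

\maketitle

\noindent
{\em 1. Introduction}\hskip 0.3cm
A basic question raised by the AdS/CFT correspondence~\cite{Mal} is why the space which emerges from a field theory should be negatively curved. Aoki, Kikuchi and Onogi~\cite{AKO} gave a construction in which this question is precise. They smeared the field by the gradient flow~\cite{NN,Lus}, used the flow time as an extra coordinate, and built a metric from the smeared field. For the two dimensional O($N$) non-linear $\sigma$ model at $N=\infty$ they obtained an AdS space in the massless limit.

This result has been extended in two directions. With the free flow and a normalized field, a scalar primary of dimension $\Delta$ in any conformal field theory (CFT) gives an AdS space of radius $R\sqrt\Delta$~\cite{AY}, and the boundary may be conformally flat~\cite{AY2}. Away from fixed points, the metric has been computed for the O($N$) $\varphi^4$ model in the $1/N$ expansion~\cite{ABOW,ABOW2}, where it approaches AdS in the UV and IR limits. To our knowledge, not even the sign of the curvature has been known for a general non-conformal theory. The search for a black hole, proposed in Ref.~\cite{AKO}, has been carried out for free fields at finite temperature. It gave an infinitely long throat instead of a horizon~\cite{AOY,ABKS}.

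In this paper we show that positivity of the spectral measure alone confines the curvature between two negative constants, at all scales and for any $N$ and any coupling. The AdS space of a CFT is the case of equality in our general bound. We also show that the geometry determines the two-point function, and we construct a smooth horizon.

The paper is organized as follows. We first state and prove the general results for the vacuum. We then apply them to the O($N$) model, and next turn to finite temperature. We close with the questions which remain open.\\

\noindent
{\em 2. General result}\hskip 0.3cm
Let $\varphi$ be a real $N$ component field on $\mathbb R^d$, with $d\ge2$, $N\ge1$ and $\langle\varphi\rangle=0$, and let
\begin{equation}
\langle\varphi(x)\cdot\varphi(y)\rangle=\int\frac{\dd^dp}{(2\pi)^d}\,e^{ip(x-y)}G(p^2).
\end{equation}
Following Refs.~\cite{ABOW,AY}, we define the flowed field, the normalized field and the metric on $\mathbb R^+\times\mathbb R^d$ by
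\begin{equation}
\phi=e^{t\partial^2}\varphi,\qquad
\sigma=\frac{\phi}{\sqrt{\langle\phi\cdot\phi\rangle}},\qquad
g_{\mu\nu}=R^2\langle\partial_\mu\sigma\cdot\partial_\nu\sigma\rangle .
\label{eq:def}
\end{equation}
For the model of Ref.~\cite{AKO} at $N=\infty$ this is exactly the metric considered there (see Sec.~3). We write
\begin{equation}
a=\frac d2,\qquad s=2t,\qquad D(u)=u^aG(u),\qquad
Z(s)=\int_0^\infty\frac{\dd u}{u}\,D(u)\,e^{-su},
\label{eq:Z}
\end{equation}
so that $\langle\phi\cdot\phi\rangle\propto Z(s)$. We always assume that $Z(s)$ is finite for $s>0$, since otherwise the metric is not defined.

The main case of interest is the K\"all\'en--Lehmann (KL) representation~\cite{KL},
\begin{equation}
G(u)=\int_{[0,\infty)}\frac{\dd\rho(M)}{u+M},\qquad
\rho\ge0,\qquad 0<\int\frac{\dd\rho(M)}{1+M}<\infty ,
\label{eq:KL}
\end{equation}
where $M$ is the squared mass. It holds in a unitary relativistic theory whenever no subtraction is needed, for instance when the UV dimension of $\varphi$ is below $d/2$. For $d\ge3$ it implies that $Z$ is finite.

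We shall use only one property of eq.~(\ref{eq:KL}). Let $0\le\alpha\le\beta\le\alpha+1$. We say that a function $f$ has the {\em window} $[\alpha,\beta]$ if it is holomorphic and free of zeros on $\mathbb C\setminus(-\infty,0]$, is positive on $(0,\infty)$, and satisfies
\begin{equation}
\alpha\theta\le\arg f(re^{i\theta})\le\beta\theta\qquad(r>0,\ 0<\theta<\pi).
\label{eq:window}
\end{equation}
Here $\arg f$ is the continuous branch which vanishes on $(0,\infty)$.

In eq.~(\ref{eq:KL}) each term $1/(re^{i\theta}+M)$ has its argument in $[-\theta,0]$. This sector is convex, so the same is true of $G$, and $D$ has the window $[a-1,a]$. Suppose instead that $k$ subtractions are needed and can be made at zero momentum. Then $G$ is $(-u)^k$ times a function of the form (\ref{eq:KL}). The sign cancels in eq.~(\ref{eq:def}), and the window is $[a+k-1,a+k]$. For a CFT, $D\propto u^\Delta$ has the window $[\Delta,\Delta]$.

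\medskip\noindent
{\bf Theorem 1.} {\em Let $D$ have the window $[\alpha,\beta]$.

(i) The metric $g$ is complete. With $z=\sqrt{2d\,t}$ and $g_0=(\dd z^2+\dd x^2)/z^2$, it satisfies $\alpha g_0\le g/R^2\le\beta g_0$.

(ii) The sectional curvature $K$ of every tangent plane at every point satisfies
\begin{equation}
-\frac1\alpha\le R^2K\le-\frac1\beta ,
\label{eq:main}
\end{equation}
where the lower bound is absent if $\alpha=0$.

(iii) If the lower (upper) bound is attained by one plane at one point, then $D\propto u^\alpha$ ($D\propto u^\beta$).

In particular, the KL representation (\ref{eq:KL}) implies
\begin{equation}
-\frac{2}{d-2}\le R^2K<-\frac2d ,
\label{eq:mainKL}
\end{equation}
and equality on the left occurs only for $G\propto1/p^2$. Both constants are optimal.}
\medskip

For $\alpha=\beta=\Delta$ we recover the result of Ref.~\cite{AY}. The lower bound in eq.~(\ref{eq:mainKL}) extends the unitarity bound $\Delta\ge(d-2)/2$ to every scale of a non-conformal theory. By the Cartan--Hadamard theorem, any two points of the induced space are joined by a unique geodesic, as in AdS. We prove Theorem 1 in Secs.~2.1--2.4.\\

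\noindent
{\em 2.1 Induced metric and its curvature}\hskip 0.3cm
Two-point functions of smeared fields are inner products in the Hilbert space $L^2(G\,\dd^dp/(2\pi)^d)$. The field $\sigma(t,x)$ is represented by the unit vector proportional to $e^{-tp^2+ipx}$, and $g/R^2$ is the pull-back of the Hilbert space metric. Define
\begin{equation}
\kappa_n(s)=(-\partial_s)^n\log Z(s).
\end{equation}
These are the cumulants of $u=p^2$ in the probability measure $D(u)e^{-su}\dd u/(uZ)$, so that $\kappa_1,\kappa_2>0$. The derivatives $\partial_t$ and $\partial_j$ multiply the unit vector by $\kappa_1-p^2$ and $ip_j$. Therefore, as in Ref.~\cite{ABOW},
\begin{equation}
g=R^2\left[\frac{\kappa_2}{4}\,\dd s^2+\frac{\kappa_1}{d}\,\dd x^2\right].
\label{eq:g}
\end{equation}

Introduce the proper distance $r$ by $\dd r=\frac R2\sqrt{\kappa_2}\,\dd s$, so that $r$ increases towards the IR. The logarithmic rate of decrease of the warp factor is
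\begin{equation}
H=-\frac12\,\partial_r\log\kappa_1=\frac{\sqrt{\kappa_2}}{R\kappa_1},
\label{eq:H}
\end{equation}
and we call $1/H$ the local AdS radius. In a warped product with flat fibre, planes tangent to the fibre have curvature $K_\parallel=-H^2$, and planes containing $\partial_r$ have curvature $K_\perp=\partial_rH-H^2$. The curvature of any other plane is a convex combination of these two. Using $\partial_s\kappa_n=-\kappa_{n+1}$, we find
\begin{equation}
-R^2K_\parallel=\frac{\kappa_2}{\kappa_1^2},\qquad
-R^2K_\perp=\frac{\kappa_3}{\kappa_1\kappa_2}-\frac{\kappa_2}{\kappa_1^2}.
\label{eq:K}
\end{equation}

Positivity of $G$ alone does not fix the sign of $K_\perp$. For example, let $d=2$, with $G=1$ for $u<1$ and $G=0$ otherwise. As $s\to0$ the cumulants tend to $(\kappa_1,\kappa_2,\kappa_3)=(1/2,1/12,0)$, so that $R^2K_\perp\to+1/3$. The analytic structure of $G$ is therefore needed.\\

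\noindent
{\em 2.2 Spectral representation of the metric}\hskip 0.3cm
We use the exponential representation of Aronszajn and Donoghue~\cite{AD,SSV}. If $f$ has the window $[\alpha,\beta]$, there is a measurable function $\delta$ with $\alpha\le\delta\le\beta$ such that
\begin{equation}
\log f(u)=\log f(1)+\int_0^\infty\dd\lambda\,\delta(\lambda)\left[\frac1{1+\lambda}-\frac1{u+\lambda}\right].
\label{eq:exp}
\end{equation}
To see this, note that $\arg f$ is bounded and harmonic in the upper half plane. It is thus the Poisson integral of its boundary values. These vanish on the positive axis, and we call them $\pi\delta(\lambda)$ at $-\lambda$. The two sides of eq.~(\ref{eq:exp}) then have the same imaginary part, and they agree at $u=1$.

For $f=D$, eq.~(\ref{eq:exp}) has two consequences. Differentiation gives
\begin{equation}
\alpha\le\frac{uD'(u)}{D(u)}\le\beta\qquad(u>0),
\label{eq:slope}
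\end{equation}
so that $D$ is non-decreasing. Rescaling $\lambda$ by $r$ gives
\begin{equation}
\frac{|D(re^{i\theta})|}{D(r)}\le\exp\left(\beta\int_0^\infty\dd\lambda\left|\frac1{1+\lambda}-\frac1{e^{i\theta}+\lambda}\right|\right),
\label{eq:growth}
\end{equation}
where the right-hand side is locally bounded for $|\theta|<\pi$.

The key observation is that {\em $1/Z$ has the same window as $D$}. For $s>0$ we have
\begin{equation}
Z(s)=\int_0^\infty\frac{\dd v}{v}\,e^{-v}D(v/s).
\label{eq:rot}
\end{equation}
By eq.~(\ref{eq:growth}) and the monotonicity of $D$, this integral converges locally uniformly on the cut plane and continues $Z$ analytically. Let $\arg s=\theta\in(0,\pi)$. All the values $D(v/s)$ lie in the sector $-\beta\theta\le\arg\le-\alpha\theta$, whose opening $(\beta-\alpha)\theta$ is less than $\pi$. Hence $Z(s)$ is non-zero and lies in the same sector. The principal argument of $s^\alpha Z(s)$ stays in $(-\pi,0]$ and is therefore the continuous branch. This proves the claim.

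We may now apply eq.~(\ref{eq:exp}) to $1/Z$, and we denote its density by $\eta$. Differentiating $n$ times, we obtain
\begin{equation}
\kappa_n(s)=n!\int_0^\infty\frac{\eta(\lambda)\,\dd\lambda}{(s+\lambda)^{n+1}},\qquad\alpha\le\eta(\lambda)\le\beta .
\label{eq:eta}
\end{equation}
The function $\eta$ plays the role of a running dimension. Representations of this type are familiar in the theory of infinitely divisible distributions~\cite{Ste,Bon}.

For fixed $s$ we change the variable to $\xi=s/(s+\lambda)\in(0,1)$ and regard $\eta$ as a function of $\xi$. Then
\begin{equation}
\kappa_n=\frac{n!\,c_{n-1}}{s^n},\qquad c_k=\int_0^1\dd\xi\,\eta\,\xi^k .
\end{equation}
In particular,
\begin{equation}
\alpha\le s\kappa_1\le\beta,\qquad\alpha\le s^2\kappa_2\le\beta .
\label{eq:sandwich}
\end{equation}
Since $g_0=\dd s^2/(4s^2)+\dd x^2/(d\cdot s)$, this proves the inequality in (i). The curvatures (\ref{eq:K}) become
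\begin{equation}
-R^2K_\parallel=\frac{2c_1}{c_0^2},\qquad
-R^2K_\perp=\frac{3c_0c_2-2c_1^2}{c_0^2c_1}.
\label{eq:Kc}
\end{equation}

\noindent
{\em 2.3 Curvature bounds}\hskip 0.3cm
We begin with the upper bound. Put $b=c_0/\beta$. Then $\eta/c_0$ is a probability density for $\xi$ which is bounded by $1/b$. Let $\bar\xi$ and $V$ be its mean and variance. The bound on the density gives ${\rm Prob}(\xi>y)\ge1-y/b$ and ${\rm Prob}(|\xi-\bar\xi|>y)\ge1-2y/b$, whence
\begin{equation}
\bar\xi\ge\int_0^b\dd y\left(1-\frac yb\right)=\frac b2,\qquad
V\ge\int_0^{b/2}\dd y\,2y\left(1-\frac{2y}b\right)=\frac{b^2}{12}.
\end{equation}
Moreover, $\bar\xi=b/2$ only for the uniform distribution on $[0,b]$. Inserting $c_1=c_0\bar\xi$ and $c_2=c_0(\bar\xi^2+V)$ in eq.~(\ref{eq:Kc}), we obtain
\begin{eqnarray}
-R^2K_\parallel&=&\frac{2\bar\xi}{c_0}\ \ge\ \frac b{c_0}=\frac1\beta,\\
-R^2K_\perp&=&\frac1{c_0}\left(\bar\xi+\frac{3V}{\bar\xi}\right)\ \ge\ \frac1{c_0}\left(\bar\xi+\frac{b^2}{4\bar\xi}\right)\ \ge\ \frac b{c_0}=\frac1\beta .
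\end{eqnarray}

Equality in either line forces $\bar\xi=b/2$. In that case there is an $s_0\ge0$ such that $\eta(\lambda)=\beta$ for $\lambda>s_0$ and $\eta(\lambda)=0$ for $\lambda<s_0$. Eq.~(\ref{eq:eta}) then gives $Z\propto(s+s_0)^{-\beta}$ for all $s$, so that $D\propto u^\beta e^{-s_0u}$. As $D$ is non-decreasing, $s_0=0$.

For the lower bound, let $\alpha>0$ and write
\begin{equation}
c_k=\alpha\left(\frac1{k+1}+e_k\right),\qquad e_k=\int_0^1\dd\xi\left(\frac\eta\alpha-1\right)\xi^k .
\end{equation}
Since $\eta\ge\alpha$, we have $e_0\ge e_1\ge e_2\ge0$. Expanding the products gives the identities
\begin{eqnarray}
\frac{c_0^2-2\alpha c_1}{\alpha^2}&=&2(e_0-e_1)+e_0^2,\\
\frac{c_0^2c_1-\alpha(3c_0c_2-2c_1^2)}{\alpha^3}&=&3(1+e_0)(e_1-e_2)+\frac{(e_0-e_1)^2}2+\frac{3e_1^2}2+e_0^2e_1 .~~~
\end{eqnarray}
Every term on the right is non-negative. By eq.~(\ref{eq:Kc}), both $-R^2K_\parallel$ and $-R^2K_\perp$ are at most $1/\alpha$. Either expression vanishes only if $e_0=0$. Then $\eta=\alpha$ almost everywhere, and $D\propto u^\alpha$.

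A general plane can attain a bound only if $K_\parallel$ or $K_\perp$ does, so (ii) and (iii) are proved. In the KL case $D\propto u^a$ is impossible, because $G(u)\to0$ as $u\to\infty$. This gives the strict inequality in eq.~(\ref{eq:mainKL}).\\

\noindent
{\em 2.4 UV and IR ends}\hskip 0.3cm
To prove completeness, it suffices to show that $r$ ranges over the whole real line. The length of a radial segment is $R$ times the length of the curve traced by the unit vectors $\Phi_s\propto e^{-sp^2/2}$. Their overlaps are
\begin{equation}
(\Phi_s,\Phi_{s'})=\frac{Z\big((s+s')/2\big)}{\sqrt{Z(s)Z(s')}} .
\end{equation}
Fix $s'$. As $s\to0$ the overlap tends to zero, because $D$ is non-decreasing and hence $Z(s)\to\infty$. As $s\to\infty$ it also tends to zero, because $Z(s)\to0$ and eq.~(\ref{eq:sandwich}) gives $Z((s+s')/2)\le Z(s/2)\le2^\beta Z(s)$. If either end had finite length, $\Phi_s$ would converge there to a unit vector orthogonal to every $\Phi_{s'}$, and so to itself. This is impossible, and (i) is proved.

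Next consider a KL function with $G(0)<\infty$, which includes every theory with a mass gap. By monotone convergence,
\begin{equation}
s^{a+n}(-\partial_s)^nZ=\int_0^\infty\dd v\,v^{a+n-1}e^{-v}G(v/s)\ \longrightarrow\ \Gamma(a+n)\,G(0)\qquad(s\to\infty).
\end{equation}
Thus $s^n\kappa_n\to(n-1)!\,a$, and all sectional curvatures tend to $-2/(dR^2)$ in the IR. The upper constant in eq.~(\ref{eq:mainKL}) is therefore optimal. For $d\ge3$ the lower one is attained by the free massless field. This completes the proof of Theorem 1.

This limit also restricts a gravitational interpretation. For a domain wall which solves the Einstein equation, the null energy condition on the matter is equivalent to $\partial_rH\ge0$~\cite{FGPW}. We have shown that $R^2H^2>2/d$ everywhere, while $R^2H^2\to2/d$ as $r\to\infty$. Hence $H$ decreases somewhere. {\em The geometry induced by a KL field in a massive theory is never a solution of Einstein gravity with matter obeying the null energy condition.}\\

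\noindent
{\em 2.5 From the geometry to the field theory}\hskip 0.3cm
Ref.~\cite{AKO} asked how much of the field theory can be read from the metric. The answer is the whole two-point function, even if the metric is given without its coordinates.

\medskip\noindent
{\bf Theorem 2.} {\em Fix $d$ and $R$, and consider fields as in Theorem 1.

(i) If $g$ is an Einstein metric on some open set, then $D\propto u^\Delta$ for some $\Delta>0$, and $g$ is AdS.

(ii) Two such fields induce isometric spaces if and only if $\tilde D(u)=C\,D(\ell u)$ with constants $C,\ell>0$.}
\medskip

The Ricci tensor has the eigenvalue $d\cdot K_\perp$ along $\partial_r$, and the eigenvalue $K_\perp+(d-1)K_\parallel$ along the fibre. They coincide exactly where $\partial_rH=0$. Since $R^2H^2=\partial_s(1/\kappa_1)$, the Einstein condition on an open set gives $\kappa_1=\Delta/(s+s_0)$ on an interval, and then for all $s$ by analyticity. As in Sec.~2.3, $D\propto u^\Delta e^{-s_0u}$ and $s_0=0$. This proves (i).

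In (ii), the ``if'' part is a rescaling of $s$ and $x$. For the converse, if one space is AdS then so is the other, with the same radius, and (i) applies. Otherwise the analytic function $\partial_rH$ has isolated zeros. On a dense open set, $\partial_r$ then spans the only one dimensional eigenspace of the Ricci tensor. An isometry therefore maps $\partial_r$ to $\pm\partial_r$. The sign is $+$, because ${\rm div}\,\partial_r=-d\cdot H$ is negative in both spaces. So the two spaces have the same function $H(r)$, up to a shift of $r$.

By eq.~(\ref{eq:H}), $H$ determines $\kappa_1$ up to a factor, say $\tilde\kappa_1=\kappa_1/\ell$ at corresponding points. The flow time is recovered from
\begin{equation}
s(r)=\int_{-\infty}^r\frac{2\,\dd r'}{R^2H\kappa_1},
\end{equation}
which gives $\tilde s=\ell s$. Hence $\tilde Z(\ell s)=C\,Z(s)$, and (ii) follows from the uniqueness of the Laplace transform.

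In the KL case the inversion can be made explicit. Insert eq.~(\ref{eq:KL}) in eq.~(\ref{eq:rot}) and put $v=\lambda M$ for $M>0$. This gives
\begin{eqnarray}
s^aZ(s)&=&\rho(\{0\})\,\Gamma(a-1)\,s+\int_0^\infty\dd\lambda\,\lambda^{a-1}L(\lambda)\frac s{s+\lambda},\nonumber\\
L(\lambda)&=&\int_{M>0}\dd\rho(M)\,M^{a-1}e^{-\lambda M},
\end{eqnarray}
where the first term is absent for $d=2$. Taking the imaginary part on the cut, we obtain
\begin{equation}
\int_{M>0}\dd\rho(M)\,M^{a-1}e^{-\lambda M}=\frac1\pi\,|Z(-\lambda+i0)|\,\sin\pi\big(a-\eta(\lambda)\big).
\end{equation}
The metric, continued to negative flow time, thus gives the Laplace transform of the weighted spectral measure. Its exponential rate of decay in $\lambda$ is the threshold of the non-zero squared masses.\\

\noindent
{\em 2.6 Other flow equations}\hskip 0.3cm
Ref.~\cite{AKO} also asked how the geometry depends on the flow. Replace $e^{-tp^2}$ by $k(z^2p^2)$, with a real $C^1$ function $k$. The calculation of Sec.~2.1 gives a diagonal metric with
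\begin{equation}
g_{ij}=\delta_{ij}\frac{R^2}{d\cdot z^2}\frac{\|\sqrt v\,k\|^2}{\|k\|^2},\qquad
g_{zz}=\frac{4R^2}{z^2}\min_{c\in\mathbb R}\frac{\|vk'-ck\|^2}{\|k\|^2},
\end{equation}
where the norms are taken in $L^2(w\,\dd v/v)$ with $w(v)=D(v/z^2)/D(1/z^2)$. By eq.~(\ref{eq:slope}), $w$ lies between $w_-=\min(v^\alpha,v^\beta)$ and $w_+=\max(v^\alpha,v^\beta)$ for every $z$.

Suppose that $k$, $\sqrt v\,k$ and $vk'$ are square integrable with the weight $w_+$, and that $k$ and $vk'$ are linearly independent. Replacing $w$ by $w_\pm$ then bounds $z^2g_{ij}$ and $z^2g_{zz}$ above and below by positive constants, which depend only on $k$, $\alpha$, $\beta$, $d$ and $R$. For $d\ge3$ and a KL field, every such flow therefore gives a space bi-Lipschitz to AdS, with constants independent of the theory. This includes the Bessel kernels of the flows in Refs.~\cite{ABOY,ABKS}.\\

\noindent
{\em 3. An example: the O($N$) model}\hskip 0.3cm
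At $N=\infty$ the two dimensional non-linear $\sigma$ model has $G\propto1/(p^2+m^2)$. Its non-linear gradient flow is solved by $\phi=f(t)e^{t\partial^2}\varphi$, with $f$ fixed by $\langle\phi\cdot\phi\rangle=1$~\cite{AKO,ABOW}. The metric of Ref.~\cite{AKO} is therefore eq.~(\ref{eq:g}) with $R^2=h$ and $s=\tau^2/2$. The same $G$ describes the large $N$ $\varphi^4$ model in any dimension~\cite{ABOW}, so we keep $d$ general.

With $y=\lambda m^2$, eq.~(\ref{eq:rot}) gives
\begin{equation}
s^aZ(s)\Big|_{s=-\lambda+i0}\propto\ {\rm P}\!\int_0^\infty\dd v\,\frac{v^{a-1}e^{-v}}{y-v}+i\pi y^{a-1}e^{-y},
\end{equation}
with a positive constant of proportionality. The phase of this quantity is $\pi(a-\eta)$. Setting $v=yq$, we find
\begin{equation}
\cot\pi(a-\eta)=\frac1\pi\,{\rm P}\!\int_0^\infty\dd q\,\frac{q^{a-1}e^{y(1-q)}}{1-q}.
\end{equation}
The derivative of the right-hand side with respect to $y$ is $\Gamma(a)e^yy^{-a}/\pi>0$, so $\eta$ is strictly increasing in $\lambda$. (Its monotonicity also follows from Bondesson's theory of hyperbolically completely monotone densities~\cite{Bon}.) For $d=2$ we have the closed form
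\begin{equation}
\eta(\lambda)=\frac12+\frac1\pi\arctan\frac{{\rm Ei}(\lambda m^2)}\pi ,
\end{equation}
which rises from $0$ to $1$.

As a function of $\xi$, $\eta$ is strictly decreasing. We can thus write $\eta=\nu((\xi,1])$, with a positive measure $\nu$ on $(0,1]$ which is not concentrated at one point. Then $(k+1)c_k=\int b^{k+1}\dd\nu(b)$, and the Cauchy--Schwarz inequality gives $4c_1^2<3c_0c_2$. By eq.~(\ref{eq:Kc}),
\begin{equation}
\partial_rH=K_\perp-K_\parallel=\frac{4c_1^2-3c_0c_2}{R^2c_0^2c_1}<0 .
\end{equation}
The local AdS radius therefore increases strictly along the whole flow, in every dimension $d\ge2$. This proves the behavior seen in the plots of Ref.~\cite{ABOW} for $d=3$ and $4$.

In particular, the three dimensional space of Ref.~\cite{AKO} is complete and satisfies
\begin{equation}
K_\perp<K_\parallel<-\frac1h
\end{equation}
for every $m>0$ and every $\tau$. With the free flow (\ref{eq:def}), completeness and the bound $K<-1/R^2$ hold at finite $N$ as well, for any continuum limit of the model which satisfies eq.~(\ref{eq:KL}) and has finite $Z$.\\

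\noindent
{\em 4. Finite temperature}\hskip 0.3cm
Let $x^0$ have the period $1/T$, and put $\omega=2\pi T$. We assume that the two-point function at Matsubara frequency $n\omega$ and spatial momentum $\vec p$ is a function $G_n(|\vec p\,|)=G_{-n}(|\vec p\,|)\ge0$. In particular it has no $\delta(\vec p\,)$ term. We also assume that the measure $\dd\mu=\sum_nG_n\,\dd^{d-1}p$ is tempered, and that neither $G_0$ nor $G_1$ vanishes almost everywhere. No assumption is made on the coupling. Smeared fields are now represented by vectors in $L^2(\mu)$, up to an overall constant, and we write $P^2=n^2\omega^2+\vec p^{\,2}$.\\

\noindent
{\em 4.1 Absence of a horizon for the free flow}\hskip 0.3cm
It was suggested in Ref.~\cite{AOY} that the throat found for free fields is replaced by a horizon at strong coupling. This does not happen in any theory which satisfies the assumptions above.

\medskip\noindent
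{\bf Theorem 3.} {\em Let $\sigma=f(t)e^{t\partial^2}\varphi$ with any smooth $f>0$. Then $g_{00}>0$ for all finite $t$. If $t=\infty$ lies at a finite distance, then $g_{ij}\to0$ there. Hence there is no horizon of non-zero area. With the normalization $\langle\sigma\cdot\sigma\rangle=1$, the distance to $t=\infty$ is infinite.}
\medskip

The first statement follows from $G_1\ne0$. The field at $x=0$ is represented by $\Phi_t=f(t)e^{-tP^2}$. If the radial distance is finite, $\Phi_t$ converges in norm to a vector $\Phi_\infty$.

Let $u_0$ be the infimum of $P^2$ on the support of $\mu$. For each $\epsilon>0$, the fraction of $\|\Phi_t\|^2$ carried by $P^2>u_0+\epsilon$ tends to zero. So $\Phi_\infty$ is supported on the set $P^2=u_0$, which has measure zero, and $\Phi_\infty=0$. This is impossible if $\|\Phi_t\|$ is constant. In general, $g_{ij}$ is bounded by a constant times $\|\Phi_t\|^2\langle P^2\rangle_t$, where $\langle\cdot\rangle_t$ is the average with the weight $|\Phi_t|^2\dd\mu$. This average decreases with $t$, so $g_{ij}\to0$.\\

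\noindent
{\em 4.2 A smooth black brane}\hskip 0.3cm
The obstruction comes from unlimited smearing in the non-compact directions. We remove it by using the local flow
\begin{equation}
\partial_t\phi=\left(\partial_0^2+e^{-2\omega^2t}\,\vec\nabla^2\right)\phi,\qquad\phi|_{t=0}=\varphi ,
\label{eq:bhflow}
\end{equation}
which reduces to the free flow for $\omega^2t\ll1$. We define $\sigma$ and $g$ as in eq.~(\ref{eq:def}), with thermal averages.

\medskip\noindent
{\bf Theorem 4.} {\em Put $w=e^{-\omega^2t+i\omega x^0}$.

(i) The metric induced by eq.~(\ref{eq:bhflow}) extends to a smooth Riemannian metric on $\{|w|<1\}\times\mathbb R^{d-1}$. The locus $w=0$ is a non-degenerate horizon of $\partial_0$, with Hawking temperature $T$.

(ii) If $G_n\sim C\,(P^2)^{\Delta-d/2}$ as $P^2\to\infty$, with $C,\Delta>0$, then $g=(1+o(1))R^2\Delta\,g_0$ as $t\to0$. The metric is then complete and asymptotically AdS.

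(iii) If $d\ge3$ and $G_0$ has a KL representation in $\vec p^{\,2}$, the horizon area ${\cal A}$ per unit spatial volume satisfies
\begin{equation}
\left(\frac{d-3}{d-1}\right)^{\frac{d-1}2}\le\frac{\cal A}{(\sqrt2\,\pi RT)^{d-1}}\le1 .
\label{eq:area}
\end{equation}}

The solution of eq.~(\ref{eq:bhflow}) is represented by the vector
\begin{equation}
\Phi(w,\vec x)=w^{(n^2+n)/2}\,\bar w^{(n^2-n)/2}\exp\left[-\frac{(1-|w|^2)\,\vec p^{\,2}}{2\omega^2}+i\vec p\cdot\vec x\right].
\label{eq:Phi}
\end{equation}
Both exponents $(n^2\pm n)/2$ are non-negative integers, so $\Phi$ is smooth at $w=0$ for each $(n,\vec p\,)$. On a compact subset of the disc, each of its derivatives is bounded by a Gaussian in $(n,\vec p\,)$. Thus $\Phi$ is a smooth map into $L^2(\mu)$. It never vanishes, since $G_0\ne0$. The metric is the pull-back under $R\,\Phi/\|\Phi\|$, and is therefore smooth.

For $w\ne0$ the metric is diagonal in $(t,x^0,\vec x)$, with
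\begin{equation}
g_{tt}=R^2\,{\rm Var}\big(n^2\omega^2+|w|^2\vec p^{\,2}\big),\quad
g_{00}=R^2\langle n^2\omega^2\rangle,\quad
g_{ij}=\delta_{ij}\frac{R^2\langle\vec p^{\,2}\rangle}{d-1},
\label{eq:bh}
\end{equation}
where the averages use the weight $|\Phi|^2\dd\mu$. All these entries are positive. At $w=0$ only the modes $n=0,\pm1$ contribute, and eq.~(\ref{eq:Phi}) gives
\begin{equation}
g\big|_{w=0}=R^2\left[\frac{2Z_1}{Z_0}\,|\dd w|^2+\frac{\langle\vec p^{\,2}\rangle_0}{d-1}\,\dd\vec x^{\,2}\right],\qquad
Z_n=\int\dd^{d-1}p\,G_n\,e^{-\vec p^{\,2}/\omega^2},
\label{eq:tip}
\end{equation}
where $\langle\cdot\rangle_0$ uses the weight $G_0e^{-\vec p^{\,2}/\omega^2}$. This is positive definite as well. The Killing vector $\partial_0$ rotates the smooth disc about its center with angular velocity $\omega$. Its surface gravity is thus $\omega=2\pi T$, which proves (i).

For (ii), note that $(1-|w|^2)/(2\omega^2)=t+O(t^2)$. Rescale all momenta by $\sqrt t$ in the moments which enter eq.~(\ref{eq:bh}). A bounded region of the original momenta contributes a relative amount $O(t^\Delta)$. In the remainder $G_n$ may be replaced by its asymptotic form, and the Matsubara sums are Riemann sums with spacing $\omega\sqrt t\to0$. The moments therefore approach those of the vacuum with $D\propto u^\Delta$, whose metric is $R^2\Delta\,g_0$. In particular, $t=0$ is infinitely far away.

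For (iii), the average $\langle\vec p^{\,2}\rangle_0$ is the cumulant $\kappa_1$ of a KL function in $d-1$ dimensions at $s=1/\omega^2$. By eq.~(\ref{eq:sandwich}) it lies between $(d-3)\omega^2/2$ and $(d-1)\omega^2/2$. Together with eq.~(\ref{eq:tip}), this gives eq.~(\ref{eq:area}). For $d\ge4$ the area thus scales as $T^{d-1}$, within constants which do not depend on the theory.\\

\noindent
{\em 5. Discussions}\hskip 0.3cm
The negative curvature found in Refs.~\cite{AKO,ABOW,AY} is a consequence of spectral positivity. The flow transfers a bound on the phase of the propagator to a bound on the running dimension $\eta$, and the latter bounds the curvature. Exact AdS arises precisely when the two-point function is a pure power. Several questions are left open.

First, our theorems concern the curvature of the expectation value of the metric. This agrees with the expectation value of the curvature operator when large $N$ factorization holds. At finite $N$ the two differ~\cite{ABY}, and we have not bounded the difference.

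Secondly, we have treated linear flows. They include the non-linear flow of the O($N$) model at $N=\infty$, but neither that flow at finite $N$ nor the Yang--Mills flow. For these, an analogue of eq.~(\ref{eq:eta}) would require information beyond the two-point function.

Finally, the flow (\ref{eq:bhflow}) depends on the temperature, and we do not claim that its black brane solves the Einstein equation. For a two dimensional CFT the thermal cylinder is conformally flat, so a locally AdS metric is already available from Ref.~\cite{AY2}. Theorem 4 gives a regular horizon in any dimension and without conformal symmetry. It remains to be seen whether a flow defined independently of the state can produce the AdS--Schwarzschild solution itself.

\end{document}
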